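\documentclass[a4paper]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
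\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Catoo}{\mathrm{Cat}_\infty}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{Dendroidal objects and the classification of lax algebras in bispans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penney showed that every simplicial object in an $\infty$-category $\cC$ with finite limits gives a lax algebra in the $(\infty,2)$-category of bispans in $\cC$, and that the result is an algebra precisely for $2$-Segal objects.

We classify all lax algebras in bispans, over an arbitrary $\infty$-operad $\cO$. They are the presheaves on $\cO$-labelled trees which satisfy a dendroidal $2$-Segal condition, together with a map out of the object of edges. Penney's lax algebras are characterised among these by the invertibility of certain legs of their constraints. We deduce a description of the $\infty$-category of $\cO$-algebras in spans for every $\cO$. In particular, commutative algebras in spans are $2$-Segal $\Gamma$-objects.
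\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cC$ be an $\infty$-category with finite limits. A simplicial object $X$ in $\cC$ determines spans $X_1^n\leftarrow X_n\to X_1$, which one may try to read as the $n$-fold products of an algebra. The condition under which this succeeds is the \emph{$2$-Segal condition} of Dyckerhoff--Kapranov \cite{DK} and G\'alvez-Carrillo--Kock--Tonks \cite{GKT}. Penney \cite{Pen} clarified its role by passing to Haugseng's $(\infty,2)$-category $\Span_2^\times(\cC)$ of \emph{bispans} \cite{HauSpan}, whose $2$-morphisms are spans of spans. He proved that the products above always form a \emph{lax algebra} there, and that this is an algebra exactly when $X$ is $2$-Segal. In this paper we determine all lax algebras in bispans, over every $\infty$-operad.

Simplicial objects cannot suffice for this. Suppose that $A$ is a lax algebra with products $A^n\leftarrow Y(C_n)\to A$. Each way of composing products comes with a constraint $2$-morphism, which is a span with an apex of its own. For a tree $T$ with two binary vertices it has the form
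\begin{equation}\label{eq:intro}
 Y(C_2)\times_A Y(C_2)\longleftarrow Y(T)\longrightarrow Y(C_3).
\end{equation}
In Penney's construction the right leg is always invertible. In general the apexes are new data, indexed by the category $\Omega$ of trees. Call a presheaf $Y$ on trees \emph{$2$-Segal} if
\[
 Y(T)\simeq Y(S)\times_{\prod_v Y(C_v)}\prod_v Y(T_v)
\]
whenever $T$ is obtained from $S$ by replacing the corolla $C_v$ at each vertex $v$ by a tree $T_v$. Write $\eta$ for the tree with one edge and no vertices. Our main result is the following.

\begin{thmintro}\label{thm:main}
Let $\cO$ be an $\infty$-operad. The space of lax $\cO$-algebras in $\Span_2^\times(\cC)$ is naturally equivalent to the space of triples consisting of
\begin{itemize}
 \item a $2$-Segal presheaf $Y:(\Omega_{/\cO})^\op\to\cC$ on $\cO$-labelled trees,
 \item a family of objects $A(c)\in\cC$ indexed by the space of colours of $\cO$, and
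 \item a natural map $Y(\eta_c)\to A(c)$.
\end{itemize}
\end{thmintro}

Penney's lax algebras are those over the associative operad $\Ass$, and for this operad $Y$ is a presheaf on planar trees.

Call a lax algebra \emph{forward} if the left legs of its constraints, as in Eq.~\ref{eq:intro}, are invertible, and \emph{backward} if the right legs are. Call it \emph{normal} if its unit constraints are invertible. Let $\Tw(\cO)$ be the localisation of $\Omega_{/\cO}$ at the boundary-preserving maps. Its objects are the operations of $\cO$, and its mapping spaces are computed in Proposition \ref{prop:tw}. A presheaf $X$ on $\Tw(\cO)$ is \emph{$2$-Segal} if
\begin{equation}\label{eq:twsegal}
 X(\mu\circ_i\nu)\longrightarrow X(\mu)\times_{X(c)}X(\nu)
\end{equation}
is an equivalence whenever an operation $\nu$ is composed into an input of $\mu$ of colour $c$. Here $X(c)$ means $X(\id_c)$.

\begin{thmintro}\label{thm:special}
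The equivalence of Theorem \ref{thm:main} identifies
\begin{enumerate}
 \item forward lax $\cO$-algebras with Segal presheaves on $\Omega_{/\cO}$;
 \item normal backward lax $\cO$-algebras with arbitrary presheaves on $\Tw(\cO)$;
 \item $\cO$-algebras with $2$-Segal presheaves on $\Tw(\cO)$.
\end{enumerate}
\end{thmintro}

By a theorem of Walde \cite{Wal}, $\Tw(\Ass)\simeq\Delta$ and $\Tw(\Com)\simeq\Fin_*^\op$. For $\cO=\Ass$, Theorem \ref{thm:special} therefore contains Penney's theorem. It also shows that his construction is an equivalence onto the normal backward lax algebras. For algebras we can describe the morphisms as well.

\begin{thmintro}\label{thm:cat}
The $\infty$-category $\Alg_\cO(\Span(\cC))$ is equivalent to the following subcategory of $\Span(\Fun(\Tw(\cO)^\op,\cC))$. Its objects are the $2$-Segal presheaves. Its morphisms are the spans $X\leftarrow M\to X'$ of $2$-Segal presheaves such that, for each operation $\mu:(c_1,\dots,c_n)\to c$, the maps
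\[
 M(\mu)\to X(\mu)\times_{X(c)}M(c)
 \qquad\text{and}\qquad
 M(\mu)\to X'(\mu)\times_{\prod_r X'(c_r)}\prod_r M(c_r)
\]
are equivalences.
\end{thmintro}

The closest earlier results concern algebras over particular operads. Stern \cite{Ste} proved that associative algebras in spans are equivalent to $2$-Segal objects. G\"odicke \cite{God} determined their morphisms, which is Theorem \ref{thm:cat} for $\Ass$, and also treated bimodules. Contreras--Mehta--Stern \cite{CMS} matched commutative pseudomonoids in spans of sets with $2$-Segal $\Gamma$-sets, and left the higher-categorical statement to future work. That statement is the case $k=\infty$ of Corollary \ref{cor:Ek}, which covers $E_k$-algebras for all $k\geq1$.

On the lax side, Haugseng \cite{HauSeg} and Kern \cite{Ker} identify Segal objects with monads in spans, which is the phenomenon behind the first part of Theorem \ref{thm:special}. Gal--Gal \cite{GG} and Dyckerhoff \cite{Dyc} construct lax structures in higher spans from simplicial objects in order to interpret the higher Segal conditions. G\"odicke--Ho--Stern \cite{GHS} describe functors into higher spans by barycentric subdivision, and announce a construction of lax $E_k$-algebras from iterated Waldhausen constructions. We know of no earlier classification of lax algebras in bispans, even for $\Ass$.

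Several ingredients of the proofs come from elsewhere. The use of a localisation to extract a simplicial object from an algebra in spans is due to Stern, and our localisation criterion is a variant of Walde's. Twisted arrow categories of operads were introduced by Hoang \cite{Hoa} and Burkin \cite{Bur}. For ordinary operads, Burkin identified them with localisations of $\Omega_{/\cO}$ and studied their $2$-Segal presheaves. Finally, Theorem \ref{thm:levels} extends to $2$-Segal presheaves the comparison between trees and level trees which Chu--Haugseng--Heuts \cite{CHH} proved for Segal presheaves.

\paragraph{Outline.} Section \ref{sec:lax} defines lax algebras over an $\infty$-operad. Section \ref{sec:bispans} classifies lax functors from an $\infty$-category into bispans, with no monoidal structure present. Section \ref{sec:main} adds the monoidal structure, which leads to level trees, and then removes the levels to prove Theorem \ref{thm:main}. Theorems \ref{thm:special} and \ref{thm:cat} are deduced in Section \ref{sec:assoc}.

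\paragraph{Notational conventions and simplicial preliminaries.} Throughout, $\cC$ has finite limits, and a \emph{presheaf} takes values in $\cC$ unless it is said to be a presheaf of spaces or sets. An $\infty$-category $\cD$ is identified with its complete Segal space. For a presheaf of spaces $Z$ on $K$ we write $K_{/Z}\to K$ for the associated right fibration.

A map in $\Delta$ is \emph{active} if it preserves both endpoints and \emph{inert} if it is the inclusion of an interval. The smallest interval containing a subset $I\subset[n]$ is denoted $\hull I$, and $\star$ is the ordinal sum. Intervals with one element are \emph{points}, those with two elements are \emph{segments}, and both are \emph{cells}. For a finite set $S$, the poset of its subsets is $\Pi(S)$. It is contravariant in $S_*\in\Fin_*$ by taking preimages.

\section{Lax algebras over an \texorpdfstring{$\infty$}{infinity}-operad}\label{sec:lax}

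We recall Penney's notion of lax functor in Section \ref{sec:laxfun} and the two categories of trees that we need in Section \ref{sec:trees}. Lax algebras are defined in Section \ref{sec:env}.

\subsection{Symmetric monoidal lax functors}\label{sec:laxfun}

As in \cite{Pen}, an $(\infty,2)$-category is a functor $\cB:\Delta^\op\to\Catoo$ satisfying the Segal, constancy and completeness conditions. A symmetric monoidal one is a $\Fin_*$-diagram of these satisfying the Segal condition in $\Fin_*$. We write $\Un$ for cocartesian unstraightening. For an $\infty$-category $\cD$ one has $\Un(\cD)=(\Delta_{/\cD})^\op$.

\begin{defn}[\cite{Pen} \S2.2]
A \emph{lax functor} $\cD\rightsquigarrow\cB$ is a functor $\Un(\cD)\to\Un(\cB)$ over $\Delta^\op$ which preserves cocartesian lifts of inert maps. A \emph{symmetric monoidal lax functor} is a functor between unstraightenings over $\Fin_*\times\Delta^\op$ which preserves cocartesian lifts of all pairs $(f,\phi)$ with $\phi$ inert.
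\end{defn}

Functors are the lax functors which preserve all cocartesian morphisms. Straightening in the variable $\Fin_*$ shows that a symmetric monoidal lax functor is a natural family of lax functors. The space of these is therefore the end
\begin{equation}\label{eq:end}
 \Lax^\otimes(\cD,\cB)\simeq\int_{S_*\in\Fin_*}\Lax\big(\cD(S_*),\cB(S_*)\big).
\end{equation}

\subsection{Trees and level trees}\label{sec:trees}

Let $\Omega$ be the category of trees of Moerdijk--Weiss \cite{MW}. Roots are drawn at the bottom and vertices may have no inputs. A subtree is determined by its root and its leaves. A morphism $S\to T$ is determined by its effect on edges, and sends each vertex $v\in V(S)$ to a subtree $T_v\subset T$, possibly a single edge. It is \emph{active}, or boundary-preserving, if it sends the root to the root and the leaves onto the leaves. We write $C_v$ for the corolla at $v$, and $C_T\to T$ for the essentially unique active map from a corolla.

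An \emph{$\infty$-operad} $\cO$ is a complete dendroidal Segal space \cite{CM}. The objects of $\Omega_{/\cO}$ are \emph{labelled trees}. The space of colours is $\cO(\eta)$, and operations are labelled corollas. We usually suppress labellings, since a tree mapping to a labelled tree inherits one.

\begin{defn}\label{def:2segal}
A presheaf $Y$ on $\Omega_{/\cO}$ is \emph{$2$-Segal} if for every active map $S\to T$ the square
\begin{equation}\label{eq:2segal}
\vcenter{\xymatrix@R=1.2pc{
 Y(T)\ar[r]\ar[d] & \prod_{v\in V(S)}Y(T_v)\ar[d]\\
 Y(S)\ar[r] & \prod_{v\in V(S)}Y(C_v)}}
\end{equation}
is a pullback. It is \emph{Segal} if each $Y(T)$ is the limit of the values of $Y$ on the corollas and edges of $T$. It is \emph{invertible} if it inverts all active maps. An \emph{anchor} for $Y$ is a functor $A:\cO(\eta)\to\cC$ with a natural map $Y(\eta_c)\to A(c)$.
\end{defn}

An invertible presheaf is $2$-Segal, because both vertical maps in Eq.~\ref{eq:2segal} are equivalences. A Segal presheaf is also $2$-Segal, because $Y(T)$ and $Y(S)$ are obtained by gluing the $Y(T_v)$, respectively the $Y(C_v)$, along the edges of $S$.

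A \emph{level forest} of height $n$ is a string $F=(F_0\to\dots\to F_n)$ of finite sets \cite{Bar}. Its \emph{components} are its fibres over the elements of $F_n$. A morphism $F'\to F$ over $\phi:[m]\to[n]$ is an isomorphism of $F'$ with a union of components of $\phi^*F$. The \emph{level trees} are the forests with $|F_n|=1$, and they span a category $\LL$ with a functor to $\Delta$.

There is a functor $\tau:\LL\to\Omega$ \cite{CHH}. The edges of $\tau L$ are the elements of $\coprod_iL_i$. For $i\geq1$ each $x\in L_i$ is the output of a vertex whose inputs are the preimages of $x$, and these vertices form the $i$-th \emph{layer}. We write $\eta$ also for the level tree of height $0$, and $\LL_{/\cO}$ for $\LL_{/\tau^*\cO}$.

A morphism $L\to L'$ of level trees is \emph{active} if the underlying map $\phi$ is active. In that case $L\cong\phi^*L'$. A vertex $v$ in the $i$-th layer of $L$ then determines a component $L'_v$ of $L'|_{[\phi(i-1),\phi(i)]}$, and $V(L')=\coprod_vV(L'_v)$. Regarding $C_v$ as a level tree of height $1$, we define \emph{$2$-Segal} presheaves on $\LL_{/\cO}$, and their anchors, exactly as in Definition \ref{def:2segal}. Restriction along $\tau$ preserves the $2$-Segal condition.

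\subsection{The envelope of an \texorpdfstring{$\infty$}{infinity}-operad}\label{sec:env}

A labelling of a level forest is a labelling of each of its components. Labelled level forests form a cartesian fibration $\Phi_\cO\to\Delta$. Its fibre $\Phi_\cO(n)$ consists of labelled forests of height $n$ and inclusions of unions of components.

Let $\Env(\cO)(S_*)_n$ be the space of functors $\Pi(S)\to\Phi_\cO(n)$ which exhibit the value at each subset as the disjoint union of the values at its elements. This defines a symmetric monoidal $\infty$-category whose $n$-simplices are the labelled forests of height $n$. Under the equivalences between models for $\infty$-operads \cite{Bar,CHH,HM} it is the envelope of $\cO$ (\cite{HA} 2.2.4), so symmetric monoidal functors out of it are $\cO$-algebras.

\begin{defn}
A \emph{lax $\cO$-algebra} in a symmetric monoidal $(\infty,2)$-category $\cB$ is a symmetric monoidal lax functor $\Env(\cO)\rightsquigarrow\cB$.
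\end{defn}

The category $\Env(\Ass)$ consists of finite sets and maps with linearly ordered fibres. It is the category called $\Alg$ in \cite{Pen}, so for $\cO=\Ass$ we recover Penney's definition. We present it by groupoids of strings of morphisms rather than by sets of strings, as completeness requires.

\section{Lax functors into the \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category of bispans}\label{sec:bispans}

Section \ref{sec:spans} recalls bispans and describes sections of a fibration of span categories. In Section \ref{sec:classlax} we use this description to classify lax functors from an $\infty$-category into bispans.

\subsection{Spans and twisted arrows}\label{sec:spans}

The twisted arrow category $\Sigma^K$ has the arrows of $K$ as objects, and a morphism $f\to f'$ is a factorisation $f=bf'a$. In particular $\Sigma^n=\Sigma^{[n]}$ is the poset of non-empty intervals in $[n]$ under reverse inclusion. A functor $\Sigma^n\to\cC$ is \emph{cartesian} if its value at each interval is the limit of its values at the cells in that interval. Such functors are stable under restriction along maps in $\Delta$, and they are the $n$-simplices of $\Span(\cC)$.

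The $(\infty,2)$-category $\Span_2(\cC)$ has as $\Span_2(\cC)_n$ a subcategory of $\Span(\Fun(\Sigma^n,\cC))$. Its objects are the cartesian functors, and its morphisms are the spans of cartesian functors whose legs are invertible at the points of $[n]$. Let $\cC^S\subset\Fun(\Pi(S)^\op,\cC)$ consist of the functors whose value at each subset is the product of the values at its elements. The symmetric monoidal structure is $\Span_2^\times(\cC)(S_*)=\Span_2(\cC^S)$ (\cite{Pen} \S\S3.2--3.3). The underlying $\infty$-category of $\Span_2(\cC)$ is $\Span(\cC)$, so the two have the same $\cO$-algebras.

We use two results of Haugseng--Hebestreit--Linskens--Nuiten (\cite{HHLN} Theorems A and B, and \S3).
\begin{enumerate}
 \item[(S1)] Let $\cG$ carry classes of forward and backward maps making it an adequate triple. Functors $K\to\Span(\cG)$ are naturally equivalent to functors $F:\Sigma^K\to\cG$ which send morphisms fixing the target to forward maps, send morphisms fixing the source to backward maps, and satisfy $F(hgf)\simeq F(hg)\times_{F(g)}F(gf)$.
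 \item[(S2)] Let $G:J^\op\to\Catoo$ take values in $\infty$-categories with pullbacks and functors preserving them, and let $\cG\to J$ be its cartesian unstraightening. Then $\Un(\Span\circ G)\simeq\Span(\cG)$ over $J^\op$, where all maps of $\cG$ are backward and the fibrewise maps are forward.
\end{enumerate}

\begin{lem}\label{lem:sections}
In the situation of (S2), sections of $\Un(\Span\circ G)\to J^\op$ are naturally equivalent to lifts $F:\Sigma^J\to\cG$ of the source projection $\Sigma^J\to J$ such that, for all $\psi:x\to y$ and $\phi:y\to z$, the map
\[
 F(\phi\psi)\longrightarrow F(\psi)\times_{\psi^*F(\id_y)}\psi^*F(\phi)
\]
is an equivalence in $G(x)$. The section is cocartesian on $\phi$ if and only if both legs of the span $\phi^*F(\id_z)\leftarrow F(\phi)\to F(\id_y)$ are invertible.
\end{lem}
\begin{proof}
Combine (S1) and (S2), using $\Sigma^{J^\op}\simeq\Sigma^J$. By pasting, the pullback conditions in (S1) follow from those in which $g$ is an identity. Such a square has two opposite sides which are fibrewise, so it is a pullback in $\cG$ exactly when its transport to $G(x)$ is one. The displayed span is the fibrewise part of the image of $\phi$, and a span is an equivalence exactly when its legs are.
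\end{proof}

\subsection{The classification of lax functors}\label{sec:classlax}

Let $\cD$ be an $\infty$-category. A presheaf $X$ on $\Delta_{/\cD}$ is \emph{$2$-Segal} if for each $\sigma\in\cD_n$ and each active $\phi:[m]\to[n]$ the square
\begin{equation}\label{eq:simp2segal}
\vcenter{\xymatrix@R=1.2pc{
 X(\sigma)\ar[r]\ar[d] & \prod_{i=1}^m X\big(\sigma|_{[\phi(i-1),\phi(i)]}\big)\ar[d]\\
 X(\sigma\phi)\ar[r] & \prod_{i=1}^m X\big((\sigma\phi)|_{[i-1,i]}\big)}}
\end{equation}
is a pullback. When $\cD$ is a point this is the usual unital $2$-Segal condition (\cite{GKT} \S6). An \emph{anchor} for $X$ is a functor $A:\cD_0\to\cC$ with a map $X|_{\cD_0}\to A$.

Let $\Delta^a$ be obtained from $\Delta$ by adjoining an object $a$ with $\mathrm{Hom}(a,[n])=\mathrm{Hom}([0],[n])$ and with no non-identity maps into $a$. It maps to $\Delta$ by $a\mapsto[0]$. For an $\infty$-category $J$ over $\Delta$ put $J^a=J\times_\Delta\Delta^a$. Anchored presheaves on $\Delta_{/\cD}$ are then the same as presheaves on $(\Delta_{/\cD})^a$, and likewise for $\LL_{/\cO}$.

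\begin{thm}\label{thm:laxfun}
The space $\Lax(\cD,\Span_2(\cC))$ is equivalent to the space of anchored $2$-Segal presheaves $(X,A)$ on $\Delta_{/\cD}$, naturally in $\cD$ and in functors preserving finite limits. The lax functor sends an object $d$ to $A(d)$ and an arrow $f:d\to d'$ to $A(d)\leftarrow X(f)\to A(d')$. Its constraint at a simplex $\sigma=(f_1,\dots,f_n)$ is
\begin{equation}\label{eq:constraint}
 X(f_1)\times_A\dots\times_AX(f_n)\longleftarrow X(\sigma)\longrightarrow X(f_n\cdots f_1),
\end{equation}
which for $n=0$ reads $A(d)\leftarrow X(d)\to X(\id_d)$.
\end{thm}

To prepare the proof, put $J=\Delta_{/\cD}$ and apply Lemma \ref{lem:sections} to $G(\sigma)=\Fun(\Sigma^n,\cC)$, for $\sigma\in\cD_n$. A lift $\Sigma^J\to\cG$ is the same as a functor $F:\cK\to\cC$, where $\cK$ is the pullback to $\Sigma^J$ of the cocartesian unstraightening of $[m]\mapsto\Sigma^m$ (\cite{HTT} 3.2.2.13, \cite{GHN} 7.3).

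An object of $\cK$ is a triple $(\sigma,\phi,I)$ with $\sigma\in\cD_n$, a map $\phi:[m]\to[n]$ and a non-empty interval $I\subset[m]$. A morphism to $(\sigma',\phi',I')$ is a pair $\alpha:[m]\to[m']$, $\beta:[n']\to[n]$ with
\[
 \phi=\beta\phi'\alpha,\qquad I'\subset\hull{\alpha I},
\]
together with an identification $\sigma'\simeq\sigma\beta$. Thus $\cK$ is a left fibration over the ordinary category obtained when $\cD$ is a point.

Write $F_{\sigma,\phi}=F(\sigma,\phi,-)$ and $F_\sigma=F_{\sigma,\id}$. By Lemma \ref{lem:sections}, lax functors are the functors $F$ satisfying the following conditions.
\begin{enumerate}
 \item[(a)] Each $F_{\sigma,\phi}$ is cartesian.
 \item[(b)] For each $\psi:[l]\to[m]$ the following square is a pullback:
 \[
 \xymatrix@R=1.2pc{
 F_{\sigma,\phi\psi}\ar[r]\ar[d] & \psi^*F_{\sigma,\phi}\ar[d]\\
 F_{\sigma\phi,\psi}\ar[r] & \psi^*F_{\sigma\phi}.}
 \]
 \item[(c)] Both legs of $\phi^*F_\sigma\leftarrow F_{\sigma,\phi}\to F_{\sigma\phi}$ are invertible at points, and are invertible everywhere when $\phi$ is inert.
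\end{enumerate}
Let $\cK^\el\subset\cK$ be the full subcategory on which $I$ is a cell.

\begin{lem}\label{lem:kan}
Restriction to $\cK^\el$ is an equivalence from the functors $\cK\to\cC$ satisfying (a) to all functors $\cK^\el\to\cC$.
\end{lem}
\begin{proof}
Let $x=(\sigma,\phi,I)$. We claim that the poset of cells of $I$ maps initially to $\cK^\el_{x/}$. The comma category at a morphism $(\alpha,\beta):x\to(\sigma',\phi',c')$ is the poset of cells $c\subset I$ with $c'\subset\hull{\alpha c}$. If $c'$ is a segment, or a point outside $\alpha(I)$, this poset consists of one segment. Otherwise it consists of the points of the interval $I\cap\alpha^{-1}(c')$ and the segments of $I$ which meet it, and so is a non-empty zigzag. This proves the claim. Right Kan extensions from $\cK^\el$ therefore exist and are exactly the functors satisfying (a).
\end{proof}

Define $\pi:\cK^\el\to(J^a)^\op$ by $\pi(\sigma,\phi,c)=\sigma|_{\hull{\phi c}}$. This is regarded as an object of $J$ if $c$ is a segment, and as an object over $a$ if $c$ is a point. On morphisms $\pi$ is given by the restriction $\beta:\hull{\phi'c'}\to\hull{\phi c}$.

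Call a morphism of $\cK^\el$ \emph{inert} if it is of the form $(\alpha,\id)$ with $\alpha$ inert and $c'=\alpha c$, or of the form $(\id,\beta)$ with $\beta$ inert and $c'=c$. The functor $\pi$ inverts these.

\begin{lem}\label{lem:loc}
The functor $\pi$ is the localisation of $\cK^\el$ at the inert morphisms.
\end{lem}

The proof is given in Section \ref{sec:proofloc}.

\begin{proof}[Proof of Theorem \ref{thm:laxfun}]
Suppose that $F$ satisfies (a)--(c). If $\psi$ is inert then the bottom map in (b) is invertible, hence so is the top map. If $\phi$ is inert then the right map is invertible, hence so is the left map. Thus $F$ inverts the inert morphisms. By Lemmas \ref{lem:kan} and \ref{lem:loc} it comes from an essentially unique anchored presheaf $(X,A)$.

Conversely, an arbitrary anchored presheaf gives a functor $F$ satisfying (a). Its value at a point $i$ is $A(\sigma\phi(i))$, and for $i<j$ one has
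\[
 F_{\sigma,\phi}([i,j])=X\big(\sigma|_{[\phi(i),\phi(i+1)]}\big)\times_A\dots\times_AX\big(\sigma|_{[\phi(j-1),\phi(j)]}\big).
\]
Condition (c) follows, because the relevant maps on cells are inverted by $\pi$.

It remains to show that (b) holds exactly when $X$ is $2$-Segal. All four functors in (b) are cartesian, so we may test on the cells of $[l]$. At a point all four maps are invertible. Consider a segment $e$ with $\hull{\psi e}=[i,j]$. If $i=j$ then both vertical maps are invertible. If $i<j$ we obtain the square of Eq.~\ref{eq:simp2segal} for the active map $[i,j]\to[\phi(i),\phi(j)]$, with the two products replaced by fibre products over $A$. These fibre products arise from the products by base change along the same diagonal map. By pasting, one square is a pullback if and only if the other is. Every square of Eq.~\ref{eq:simp2segal} with $m\geq1$ occurs in this way, and the case $m=0$ is trivial.

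The equivalence is a zigzag of restriction maps along $\cK\leftarrow\cK^\el\to(J^a)^\op$, and so it is natural. Eq.~\ref{eq:constraint} is the span in (c) for the active map $[1]\to[n]$.
\end{proof}

\begin{exam}
Taking $\cD$ to be a point, a monad in $\Span_2(\cC)$ on an object $A$ is a $2$-Segal object $X$ with a map $X_0\to A$. The monads of Dyckerhoff--Kapranov (\cite{DK} \S11.1) are the case $A=X_0$.
\end{exam}

\subsubsection{Proof of Lemma \ref{lem:loc}}\label{sec:proofloc}

We use the following criterion. Let $\pi:K\to B$ be a functor such that
\begin{enumerate}
 \item[(i)] each fibre $K_b$ is weakly contractible, and
 \item[(ii)] for each $y\in K$ and $u:\pi y\to b$, the $\infty$-category $Q$ of morphisms $y\to x$ over $u$, with $x\in K_b$, is weakly contractible.
\end{enumerate}
Then $\pi$ is the localisation at the morphisms in its fibres. Indeed, (ii) says that $K_b\to K\times_BB_{/b}$ is cofinal. If $F$ inverts the morphisms in the fibres, its left Kan extension therefore exists and is given by $\pi_!F(b)=\colim_{K_b}F$. By (i) this is $F(x)$ for any $x\in K_b$, so the unit and counit are equivalences.

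Fix an object $b$ of $J^a$, with underlying simplex $\sigma_0\in\cD_p$. Say that a cell has \emph{type $b$} if it is a segment and $b\in J$, or if it is a point and $b$ lies over $a$. In the second case $p=0$.

For an inert map $\iota:[p]\to[n]$, let $M(\iota)$ be the category of pairs $(\phi:[m]\to[n],c)$ with $c$ of type $b$ and $\hull{\phi c}=\mathrm{im}\,\iota$. Its morphisms are the maps $\alpha$ over $[n]$ with $c'\subset\hull{\alpha c}$. It has a terminal object $t$. For points, $t$ is $(\id,\iota(0))$. For segments, $t$ is the map
\[
 [0,\iota(0)]\star[\iota(p),n]\longrightarrow[n]
\]
with the segment joining the two summands. Indeed, the condition on cells forces a map to $t$ to send everything up to the start of $c$ into the first summand, and the rest into the second.

\emph{Condition (i).} Let $R$ be the full subcategory of $J_{\sigma_0/}$ on the inert maps $\iota:\sigma_0\to\sigma$. It has an initial object. The projection $\cK^\el_b\to R^\op$ is a cartesian fibration, whose cartesian morphisms are the maps $(\id,\beta):(\sigma,\beta\phi',c)\to(\sigma\beta,\phi',c)$. Its fibres are the categories $M(\iota)$. The base and the fibres are weakly contractible, hence so is $\cK^\el_b$.

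\emph{Condition (ii).} Let $y=(\sigma,\phi,c)$. The morphism $u$ is given by a map $u:[p]\to\hull{\phi c}$. Let $R'$ be the category of factorisations
\[
 [m]\xrightarrow{\ \gamma\ }[n']\xrightarrow{\ \beta\ }[n]
\]
of $\phi$, equipped with an inert map $\iota:[p]\to[n']$ such that $\beta\iota=u$ and $\mathrm{im}\,\iota\subset\hull{\gamma c}$. It has an initial object. This is $[0,k]\star[p]\star[k+1,m]$ if $c=[k,k+1]$, and $[m]$ if $c$ is a point.

Setting $\gamma=\phi'\alpha$ defines a functor $Q\to R'^{\,\op}$. It is a cartesian fibration, with cartesian morphisms as before. An object of its fibre is an object $(\phi',c')$ of $M(\iota)$ with a lift $\alpha$ of $\gamma$ satisfying $c'\subset\hull{\alpha c}$. The object $t$ admits exactly one such lift, by the argument used above, and so is terminal in the fibre. Hence $Q$ is weakly contractible.

\emph{Generation by inert morphisms.} It remains to show that a functor which inverts the inert morphisms inverts every morphism of $\cK^\el_b$. For $x=(\sigma,\phi,c)$ put $x^0=(\sigma,\phi|_c,c)$. The morphism $x^0\to x$ is inert, and so is the composite $x^0\to x\to t$. Thus $x\to t$ is inverted, and hence so is every morphism of $M(\iota)$.

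A cartesian morphism $x\to x'$ restricts to a morphism $x^0\to x'^0$. Both $x^0$ and $x'^0$ map compatibly, by inert morphisms, to the object obtained by restricting their simplices to $\sigma_0$. So cartesian morphisms are inverted as well. Every morphism of $\cK^\el_b$ is a composite of morphisms of these two kinds. \qed

\section{Lax algebras are \texorpdfstring{$2$}{2}-Segal dendroidal objects}\label{sec:main}

This section proves Theorem \ref{thm:main}. In Section \ref{sec:leveltrees} we apply Theorem \ref{thm:laxfun} to an envelope and obtain a presheaf on level trees. In Section \ref{sec:removing} we show that such a presheaf extends uniquely to all trees.

\subsection{Lax algebras as presheaves on level trees}\label{sec:leveltrees}

\begin{prop}\label{prop:level}
The space of lax $\cO$-algebras in $\Span_2^\times(\cC)$ is naturally equivalent to the space of anchored $2$-Segal presheaves on $\LL_{/\cO}$.
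\end{prop}
\begin{proof}
Put $\cD=\Env(\cO)$. By Eq.~\ref{eq:end} and Theorem \ref{thm:laxfun}, a lax algebra is a natural family of anchored $2$-Segal presheaves on $\Delta_{/\cD(S_*)}$ with values in $\cC^S$. Such families form a union of components in the space of presheaves on the coend
\begin{equation}\label{eq:coend}
 \int^{S_*}(\Delta_{/\cD(S_*)})^a\times\Pi(S).
\end{equation}
The total category of an unstraightening is a weighted colimit (\cite{GHN} \S7), so its formation commutes with colimits. Hence Eq.~\ref{eq:coend} is the cartesian unstraightening over $\Delta^a$ of
\[
 [n]\longmapsto\int^{S_*}\cD(S_*)_n\times\Pi(S).
\]
We claim that evaluation identifies this last coend with $\Phi_\cO(n)$.

A chain $U_0\subset\dots\subset U_k$ in $\Pi(S)$ is the same as a pointed map $S_*\to\{0,\dots,k\}_*$, naturally in $S_*$. By the Yoneda lemma, the coend formed in simplicial spaces has $k$-simplices $\cD(\{0,\dots,k\}_*)_n$. This is the space of tuples $(F^0,\dots,F^k)$ of labelled forests. Evaluation sends such a tuple to the chain
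\[
 F^0\subset F^0\amalg F^1\subset\dots\subset F^0\amalg\dots\amalg F^k,
\]
and is an equivalence onto the space of $k$-simplices of $\Phi_\cO(n)$. The coend in simplicial spaces is thus already a complete Segal space, and the claim follows.

So Eq.~\ref{eq:coend} is $\Phi_\cO^a$. A presheaf on it gives a family with values in the $\cC^S$ exactly when it sends finite disjoint unions to products. A map from a connected object to a forest factors through a unique component. These presheaves are therefore exactly the right Kan extensions of presheaves on $(\LL_{/\cO})^a$.

Finally, the square of Eq.~\ref{eq:simp2segal} for a forest is the product of the squares for its components. For a level tree $L'$ it is the $2$-Segal square of the active map $\phi^*L'\to L'$. The two $2$-Segal conditions therefore agree.
\end{proof}

\subsection{Removing the levels}\label{sec:removing}

\begin{thm}\label{thm:levels}
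Restriction along $\tau$ is an equivalence from the $\infty$-category of $2$-Segal presheaves on $\Omega_{/\cO}$ to that of $2$-Segal presheaves on $\LL_{/\cO}$.
\end{thm}

Anchors involve only the values on $\eta$, so Proposition \ref{prop:level} and Theorem \ref{thm:levels} together prove Theorem \ref{thm:main}.

The inverse will be the right Kan extension $\tau_*$. Using the Yoneda embedding we may assume that $\cC$ is complete. This is harmless, because we shall express the values of $\tau_*X$ as finite limits of values of $X$.

Let $X$ be a $2$-Segal presheaf on $\LL_{/\cO}$. Extend it to presheaves of spaces over $\tau^*\cO$ by sending colimits to limits. For a labelled tree $T$ one then has
\[
 \tau_*X(T)=X(W_T),\qquad\text{where }W_T=\mathrm{Hom}_\Omega(\tau(-),T).
\]

Given a map from a level tree $L$ to $W_T$, call a vertex of $L$ \emph{idle} if it is sent to a single edge of $T$. Call $L$ a \emph{levelling} of $T$ if $\tau L\to T$ is active and sends each vertex to a subtree with at most one vertex. Every tree has levellings of every sufficiently large height: distribute its vertices among layers, compatibly with their order, and fill the gaps with idle vertices. We shall compute $X(W_T)$ from any levelling by collapsing the idle vertices.

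\paragraph{Collapsing idle vertices.} Let $E\subset W_T$ consist of the maps which factor through an edge of $T$. It is a disjoint union of copies of $\eta$. Since $\LL_{/\eta}\cong\Delta$, a presheaf of spaces over $E$ is a family of simplicial spaces.

For $K\to W_T$ put $K_E=K\times_{W_T}E$. Let $|K_E|$ be the family of its geometric realisations, regarded as constant simplicial spaces. Define
\[
 X_T(K)=X\big(K\amalg_{K_E}|K_E|\big).
\]
This functor sends colimits to limits, and $X_T(W_T)=X(W_T)$. The construction is natural in $T$.

For a level tree $L\to W_T$, the presheaf $L_E$ is the disjoint union of the maximal paths $P$ of idle vertices in $L$, including those of length zero. Hence $X_T(L)=X(L)\times_{\prod_PX(P)}\prod_PX(\eta)$. The $2$-Segal condition for the active maps $P\to\eta$ turns this into
\begin{equation}\label{eq:collapse}
 X_T(L)\simeq X(L)\times_{\prod_{v\ \mathrm{idle}}X(C_v)}\prod_{v\ \mathrm{idle}}X(\eta).
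\end{equation}
In particular $X_T(L)\simeq X(\eta)$ when all vertices of $L$ are idle.

For a presheaf $K$ on $\LL$, let $K\times\Delta^1$ denote its product with the pullback of $\Delta^1$ along $\LL\to\Delta$.

\begin{lem}\label{lem:XT}
Let $L\to L'$ be an active map of level trees over $W_T$.
\begin{enumerate}
 \item One has $X_T(L')\simeq X(L)\times_{\prod_{v\in V(L)}X(C_v)}\prod_{v\in V(L)}X_T(L'_v)$.
 \item If each $L'_v$ has at most one vertex which is not idle, then $X_T$ inverts $L\to L'$.
 \item For every $K\to W_T$, the functor $X_T$ inverts the projection $K\times\Delta^1\to K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the $2$-Segal square of $L\to L'$ and pull it back along $X(\eta)\to X(C_w)$ for all idle vertices $w$ of $L'$. The claim follows from Eq.~\ref{eq:collapse} and $V(L')=\coprod_vV(L'_v)$.

(2) By (1), applied to $L\to L'$ and to the identity of $L$, it suffices that $X_T$ invert each $C_v\to L'_v$. This holds when all vertices of $L'_v$ are idle, since both values are then $X(\eta)$.

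It follows that $X_T$ inverts every \emph{degeneracy}, that is, every map over a surjection in $\Delta$. Indeed, for such a map each $L'_v$ is $C_v$ or $\eta$.

Now suppose that $L'_v$ has exactly one vertex which is not idle. Collapsing all layers except the one containing it gives a degeneracy $L'_v\to C_v$ over $W_T$. This is a retraction of $C_v\to L'_v$, which is therefore inverted.

(3) We may assume that $K$ is a level tree, of height $m$ say. The prism $\Delta^m\times\Delta^1$ is the colimit of a zigzag of copies of $\Delta^{m+1}$ and $\Delta^m$. These map to $\Delta^m$ by the surjections $s_i$ and by the identity. Pulling back along $K\to\Delta^m$ presents $K\times\Delta^1$ as the colimit of a zigzag of the level trees $s_i^*K$ and $K$. The map from each of these to $K$ is inverted by $X_T$, and the zigzag is weakly contractible.
\end{proof}

\begin{prop}\label{prop:key}
For every levelling $L$ of $T$, the map $X(W_T)=X_T(W_T)\to X_T(L)$ is an equivalence.
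\end{prop}

The proof is given in Section \ref{sec:proofkey}.

\begin{proof}[Proof of Theorem \ref{thm:levels}]
A level tree $L$ is a levelling of $\tau L$ with no idle vertices. By Proposition \ref{prop:key}, the counit $\tau^*\tau_*X\to X$ is therefore an equivalence.

Next we show that $\tau_*X$ is $2$-Segal. Let $S\to T$ be active. Choose a levelling $L$ of $S$, and levellings of the trees $T_v$ which all have the same height $k\geq1$. Substitute these for the corresponding vertices of $L$, and substitute paths of $k$ idle vertices for the idle vertices of $L$. This gives a levelling $L'$ of $T$ and an active map $L\to L'$ over $S\to T$.

Apply Lemma \ref{lem:XT}(1). At a vertex $v$ which is idle over $S$ the factor $X_T(L'_v)$ is $X(\eta)$. Combining these factors with $X(L)$ by Eq.~\ref{eq:collapse} gives
\[
 X_T(L')\simeq X_S(L)\times_{\prod_{v\in V(S)}X(C_v)}\prod_{v\in V(S)}X_{T_v}(L'_v).
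\]
By Proposition \ref{prop:key} and naturality, this is the $2$-Segal condition for $\tau_*X$.

Finally, let $Y$ be a $2$-Segal presheaf on $\Omega_{/\cO}$ and let $L$ be a levelling of $T$. The unit $Y(T)\to\tau_*\tau^*Y(T)$ is identified with
\begin{equation}\label{eq:unit}
 Y(T)\longrightarrow Y(\tau L)\times_{\prod_{v\ \mathrm{idle}}Y(C_v)}\prod_{v\ \mathrm{idle}}Y(\eta).
\end{equation}
This is an equivalence by the $2$-Segal condition for $\tau L\to T$, since $C_v\cong T_v$ at the remaining vertices.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:key}}\label{sec:proofkey}

Let $P$ be the poset of subtrees of $T$ containing the root, ordered by reverse inclusion. A chain $\sigma=(S_0\supset\dots\supset S_m)$, with repetitions allowed, determines a level forest $F_\sigma$. Its $i$-th level is the set of leaves of $S_i$, and each leaf of $S_{i-1}$ is sent to the unique leaf of $S_i$ at or below it. The components of $F_\sigma$ map to $W_T$.

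Define a presheaf of sets $Z$ over $W_T$ as follows. For a level tree $H$ of height $m$, an element of $Z(H)$ is a chain $\sigma\in N_mP$ together with an isomorphism of $H$ with a component of $F_\sigma$. For a simplicial subset $K\subset NP$, let $Z_K\subset Z$ be the part lying over $K$. The assignment $K\mapsto Z_K$ preserves unions and intersections. If $K$ is the simplex spanned by a strict chain $\sigma$ ending at $\eta$, then $Z_K$ is the level tree $F_\sigma$.

\paragraph{Step 1: $X_T$ inverts $Z\to W_T$.} Let $g\in W_T(H)$ send the root of $H$ to the edge $e$. Let $U_i\subset T$ be the subtree with root $e$ and leaves $g(H_i)$. The fibre of $Z(H)$ over $g$ is the set of chains $\sigma$ such that, for all $i$, the tree $S_i$ contains $e$ and its part above $e$ is $U_i$. This fibre has three properties.
\begin{itemize}
 \item It is non-empty. One may take $S_i=B\cup U_i$, where $B$ is the smallest subtree containing both $e$ and the root of $T$.
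 \item It is closed under termwise unions.
 \item Suppose that $\sigma$ and $\sigma'$ lie in it, with $\sigma\supset\sigma'$ termwise, and let $\chi:[m]\to[1]$ be monotone. Then it contains the chain which equals $\sigma$ on $\chi^{-1}(0)$ and $\sigma'$ on $\chi^{-1}(1)$.
\end{itemize}
Morphisms of $\LL$ act on $Z$ by reindexing chains, so they commute with the last two operations.

Put $Z_H=Z\times_{W_T}H$. The first property gives a section $s$ of the projection $q:Z_H\to H$. The second gives an endomorphism $u(z)=z\cup sq(z)$ of $Z_H$ over $H$. The third gives homotopies $Z_H\times\Delta^1\to Z_H$ over $H$ from $u$ to the identity and from $u$ to $sq$. By Lemma \ref{lem:XT}(3), $X_T$ inverts $q$. Since $Z\to W_T$ is the colimit of the maps $Z_H\to H$, it is inverted too.

\paragraph{Step 2: $X_T$ inverts $F_w\to Z$ for every maximal chain $w$.} We use the lexicographic shelling of $P$ (compare \cite{Bjo}). A maximal chain removes the vertices of $T$ one at a time, each after all those above it. Number the vertices in the order in which $w$ removes them. Maximal chains then become permutations. Order them lexicographically, so that $w$ comes first.

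Let $w'\neq w$, and let $D\neq\emptyset$ be its set of descents. The first maximal chain through a given chain removes the vertices in each gap in increasing order. So a subchain of $w'$ lies in an earlier maximal chain exactly when it omits a position in $D$. The simplex $w'$ therefore meets the union of the earlier simplices in $\bigcup_{k\in D}d_kw'$.

An intersection of these faces is a chain $\sigma$ from $T$ to $\eta$ obtained by omitting some descents. The vertices removed in one step of $\sigma$ occur in opposite orders in $w$ and $w'$, so none of them lies above another. A subtree with two or more vertices has one vertex above another. Hence $F_\sigma\to F_{w'}$ satisfies the hypothesis of Lemma \ref{lem:XT}(2), and is inverted by $X_T$.

The union of the faces is the colimit of their intersections, indexed by the weakly contractible poset of non-empty subsets of $D$. Its inclusion into $F_{w'}$ is therefore inverted as well. Now $Z$ is obtained from $F_w$ by a finite sequence of pushouts along these inclusions, and the claim follows.

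\paragraph{Step 3: arbitrary levellings.} A levelling $L$ is isomorphic to $F_\sigma$ for a chain $\sigma$ from $T$ to $\eta$, possibly with repetitions. Choose a maximal chain $w$ containing the members of $\sigma$. The resulting active map $L\to F_w$ satisfies the hypothesis of Lemma \ref{lem:XT}(2). All three maps in $L\to F_w\to Z\to W_T$ are thus inverted by $X_T$. \qed

\section{Associativity and the twisted arrow category}\label{sec:assoc}

We now read off the consequences of Theorem \ref{thm:main}. Section \ref{sec:constraints} proves Theorem \ref{thm:special}. Section \ref{sec:tw} describes $\Tw(\cO)$ and compares with Penney's construction. Section \ref{sec:morphisms} proves Theorem \ref{thm:cat}.

\subsection{Invertibility of the constraints}\label{sec:constraints}

Consider the lax algebra attached to $(Y,A)$. It sends an operation $\mu:(c_1,\dots,c_n)\to c$ to the span $\prod_rA(c_r)\leftarrow Y(\mu)\to A(c)$. By Eq.~\ref{eq:constraint}, its constraint at a labelled level tree $L$ is
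\begin{equation}\label{eq:treeconstraint}
 Y_A(L)\longleftarrow Y(\tau L)\longrightarrow Y(C_{\tau L}).
\end{equation}
Here $Y_A(L)$ is the fibre product of the $Y(C_v)$ over the objects $A(e)$ attached to the inner edges, and $Y_A(\eta_c)=A(c)$. The constraints at forests are products of these. The lax algebra is \emph{forward} if the left leg of Eq.~\ref{eq:treeconstraint} is always invertible, \emph{backward} if the right leg is, and \emph{normal} if both legs are invertible for $L=\eta$.

\begin{proof}[Proof of Theorem \ref{thm:special}]
(1) The lax algebra is forward exactly when $Y(\eta_c)\simeq A(c)$ and $Y$ satisfies the Segal condition on all trees of the form $\tau L$. By Eq.~\ref{eq:unit}, the value $Y(T)$ is then the Segal limit of a levelling with each idle corolla replaced by an edge. This is the Segal limit of $T$, so $Y$ is Segal. Conversely, every Segal presheaf is $2$-Segal and gives a forward lax algebra.

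(2) The lax algebra is backward exactly when $Y$ inverts the maps $C_{\tau L}\to\tau L$. These include the maps $C_1\to\eta$. By Eq.~\ref{eq:unit}, $Y$ then inverts $\tau L\to T$ for every levelling, and hence inverts $C_T\to T$. Applying two-out-of-three to $C_S\to S\to T$ shows that $Y$ inverts every active map $S\to T$.

Conversely, every invertible presheaf is $2$-Segal and gives a backward lax algebra. Invertible presheaves are the same as presheaves on $\Tw(\cO)$. Normality then says that $Y(\eta_c)\to A(c)$ is an equivalence, which determines the anchor.

(3) Every map in $\Delta$ is an active map followed by an inert one. The span in condition (c) of Section \ref{sec:classlax} for an active map is a fibre product of constraints. So a lax algebra is an algebra exactly when it is both forward and backward. By (1) and (2), algebras correspond to presheaves $X$ on $\Tw(\cO)$ whose restriction $Y$ to $\Omega_{/\cO}$ is Segal.

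The Segal condition for trees with two vertices is Eq.~\ref{eq:twsegal}. Conversely, assume Eq.~\ref{eq:twsegal}, and cut a tree $T$ at an inner edge $e$ into subtrees $T'$ and $T''$. There is an active map to $T$ from a tree with two vertices, sending these to $T'$ and $T''$. Since $Y$ is invertible, it follows that $Y(T)\simeq Y(T')\times_{Y(e)}Y(T'')$. Induction on the number of vertices shows that $Y$ is Segal.
\end{proof}

\begin{exam}
A lax algebra need be neither forward nor backward. Let $Y(T)$ be the set of functions $f:V(T)\to\mathbb N$ with sum at most $1$. A map $S\to T$ acts by sending $f$ to the function $v\mapsto\sum_{w\in V(T_v)}f(w)$. Active maps preserve the sum, so $Y$ is $2$-Segal. With $A$ a point, it defines a lax algebra in bispans of sets over any $\cO$. The three sets in Eq.~\ref{eq:intro} have $4$, $3$ and $2$ elements.
\end{exam}

\subsection{The twisted arrow category of an \texorpdfstring{$\infty$}{infinity}-operad}\label{sec:tw}

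Each labelled tree $T$ becomes equivalent in $\Tw(\cO)$ to the operation $C_T$. The mapping spaces have the form familiar from \cite{Bur,Hoa}.

\begin{prop}\label{prop:tw}
Let $\mu$ and $\nu$ be operations of $\cO$, with $\mu$ of arity $n$. Then $\Map_{\Tw(\cO)}(\mu,\nu)$ is the space of decompositions
\[
 \nu\simeq\kappa\circ_0\big(\mu\circ(\lambda_1,\dots,\lambda_n)\big),
\]
where $\kappa$ is an operation with a distinguished input $0$ and the $\lambda_i$ are arbitrary operations.
\end{prop}
\begin{proof}
Define a presheaf of spaces on $\Omega_{/\cO}$ by $R(S)=\colim_T\Map(S,T)$, where the colimit runs over the active maps $\nu\to T$. The indexing category has an initial object and all its morphisms are active. So the map from the representable presheaf on $\nu$ to $R$ becomes an equivalence after localisation. It therefore suffices to compute $R$ and to see that it inverts active maps.

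The space $R(S)$ is the realisation of the category of cospans $S\to T\leftarrow\nu$ whose second leg is active. Call such a cospan \emph{framed} if $T$ arises from $S$ by grafting one vertex below the root and one vertex onto each leaf.

Every cospan receives an essentially unique map from a framed one. The vertex on a leaf must go to the whole part of $T$ above the image of that leaf. The vertex below the root must go to the subtree formed by the vertices of $T$ not above the image of the root. The framed cospans thus form a coreflective subgroupoid, which is equivalent to $R(S)$.

By the Segal condition for $\cO$, this groupoid is the space of decompositions in the statement, with $\mu=C_S$. In particular $R$ inverts active maps.
\end{proof}

Walde's theorem identifies the localisation of planar trees at the active maps with $\Delta$, and that of $\Omega$ with $\Fin_*^\op$ (\cite{Wal} Theorems 2 and 3). In the planar case the corolla $C_n$ goes to $[n]$, its leaves go to the segments of $[n]$, and its root goes to the edge $\{0,n\}$. Eq.~\ref{eq:twsegal} becomes the usual unital $2$-Segal condition.

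\begin{remark}
The lax algebra which Theorem \ref{thm:special} attaches to a simplicial object agrees with the one constructed in \cite{Pen}. Both constructions are natural in $\cC$. It is therefore enough to compare them for the standard simplices $\Delta[\bullet]$, in the opposite of the category of finite simplicial sets.

Penney's lax algebra is normal and backward by construction (\cite{Pen} \S4.1). It thus comes from a cosimplicial object $Z$ with $Z^n=\Delta[n]$, in which the inclusions of segments are the standard ones. The two segments of $[2]$ meet in one vertex, which forces the two maps $Z^0\to Z^1$ to be standard. Hence all maps $Z^0\to Z^n$ are standard. A map between standard simplices is determined by its effect on vertices, so $Z=\Delta[\bullet]$.
\end{remark}

\subsection{Morphisms of algebras}\label{sec:morphisms}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Let $\cC_k$ be the $\infty$-category of cartesian functors $\Sigma^k\to\cC$. It has finite limits, computed pointwise. Applying (S1) to $\Sigma^{[k]\times[l]}=\Sigma^k\times\Sigma^l$ identifies $\Fun([k],\Span(\cC))$ with a wide subcategory of $\Span(\cC_k)$ (see \cite{HHLN} \S2). Its morphisms are the spans $P\leftarrow Q\to P'$ such that
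\begin{equation}\label{eq:nat}
 Q[i,j]\simeq Q[i,i]\times_{P'[i,i]}P'[i,j]
 \qquad\text{and}\qquad
 Q[i,j]\simeq P[i,j]\times_{P[j,j]}Q[j,j]
\end{equation}
for all $i\leq j$. This identification is natural in $[k]$ and in $\cC$, and so is symmetric monoidal.

A $k$-simplex of $\Alg_\cO(\Span(\cC))$ is an $\cO$-algebra in $\Fun([k],\Span(\cC))$. It is therefore an $\cO$-algebra in $\Span(\cC_k)$ whose operations satisfy Eq.~\ref{eq:nat}. By Theorem \ref{thm:special}, an $\cO$-algebra in $\Span(\cC_k)$ is a $2$-Segal presheaf $Z$ on $\Tw(\cO)$ with values in $\cC_k$. Equivalently, it is a $k$-simplex of $\Span(\Fun(\Tw(\cO)^\op,\cC))$ all of whose entries $Z[i,j]$ are $2$-Segal.

The operation $\mu$ acts by the span $\prod_rZ(c_r)\leftarrow Z(\mu)\to Z(c)$. For this span, Eq.~\ref{eq:nat} says precisely that each edge $Z[i,i]\leftarrow Z[i,j]\to Z[j,j]$ satisfies the two conditions of the theorem. These identifications are natural in $[k]$. They embed the complete Segal space of $\Alg_\cO(\Span(\cC))$ as the stated subcategory.
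\end{proof}

For the little cubes operads all the conditions can be checked simplicially. The map $\Ass\simeq E_1\to E_k$ induces a functor $\Delta\to\Tw(E_k)$, so a presheaf on $\Tw(E_k)$ has an \emph{underlying simplicial object}.

\begin{cor}\label{cor:Ek}
Let $1\leq k\leq\infty$. Then $E_k$-algebras in $\Span(\cC)$ are equivalent to presheaves on $\Tw(E_k)$ whose underlying simplicial object is $2$-Segal. Their morphisms are the spans $X\leftarrow M\to X'$ of such presheaves for which
\[
 M_n\simeq X_n\times_{X_1}M_1
 \qquad\text{and}\qquad
 M_n\simeq X'_n\times_{(X'_1)^n}M_1^n
\]
for all $n\geq0$. In particular, commutative algebras in $\Span(\cC)$ are equivalent to functors $\Fin_*\to\cC$ whose underlying simplicial object is $2$-Segal.
\end{cor}
\begin{proof}
The maps $E_1(n)\to E_k(n)$ are surjective on path components. Every $E_k$-labelled tree is therefore equivalent to the image of a planar tree. So Eq.~\ref{eq:twsegal} and the conditions of Theorem \ref{thm:cat} hold if and only if they hold after restriction to $\Delta$. The last statement follows from $\Tw(\Com)\simeq\Fin_*^\op$.
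\end{proof}

\end{document}
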